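\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title[Infinitely many solutions by convexity]{Infinitely many positive
solutions for equations with non-symmetric potential: a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ao and Wei that the problem
\[
\Delta u-(1+\delta V)u+f(u)=0,\qquad u>0,\qquad u\in H^1(\R^N),
\]
has infinitely many solutions for each small $\delta>0$, when $V$ decays
slowly and the limit equation has a nondegenerate positive solution. A
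quadratic penalty makes the energy convex near any sum of distant bumps. The
attraction between bumps then follows from the identity
$J(\max\{u,v\})+J(\min\{u,v\})=J(u)+J(v)$. No Liapunov--Schmidt reduction and
no expansion of the interaction energy is needed, and $f$ need only be $C^1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation and the main theorem}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{P}
\left\{\begin{array}{l}
\Delta u-(1+\delta V(x))u+f(u)=0\quad\text{in }\R^N,\\
u>0\quad\text{in }\R^N,\qquad u\in H^1(\R^N),
\end{array}\right.
\end{equation}
where $N\ge2$, $\delta>0$, and $V$ is a continuous function with no symmetry.
The question is whether one fixed equation of this form has infinitely many
solutions.

Positive solutions with arbitrarily many bumps were found by Coti Zelati and
Rabinowitz \cite{CR} for periodic potentials, and by Wei and Yan \cite{WY} for
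radial potentials with algebraic decay. Cerami, Passaseo and Solimini
\cite{CPS} dispensed with symmetry for $f(u)=u^p$ and a small, slowly decaying
potential. They used a max-min argument under local Nehari and barycenter
constraints. Ao and Wei \cite{AW} reached general nonlinearities by two
successive Liapunov--Schmidt reductions, both uniform in the number of bumps.

Later work has removed the smallness of the potential under further conditions
at infinity \cite{DWY,MP}. The method of \cite{CPS} has also been carried over
to sign-changing solutions \cite{CMP}, and to logarithmic and sublinear
nonlinearities \cite{LWZ,ZZ}. Our purpose is to give a short and self-contained
proof of the main theorem of \cite{AW}.

On the nonlinearity we assume:
\begin{itemize}
\item[$(f_1)$] $f\in C^1(\R)$, and $f(s)=0$ for $s\le0$.
\item[$(f_2)$] The equation $\Delta w-w+f(w)=0$ has a positive solution $w$ in
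$\R^N$ which tends to $0$ at infinity and satisfies
\[
\operatorname{Ker}(\Delta-1+f'(w))
=\operatorname{Span}\{\partial_1w,\dots,\partial_Nw\}.
\]
\end{itemize}
On the potential we assume:
\begin{itemize}
\item[$(H1)$] $V(x)\to0$ as $|x|\to\infty$.
\item[$(H2)$] $V(x)e^{\bar\eta|x|}\to+\infty$ as $|x|\to\infty$, for some
$\bar\eta\in(0,1)$.
\end{itemize}
The energy functional of \eqref{P} is
\[
J(u)=I(u)+\frac\delta2\int Vu^2,\qquad
I(u)=\frac12\int\big(|\nabla u|^2+u^2\big)-\int F(u),
\]
where $F(s)=\int_0^sf$.

\begin{theorem}\label{main}
Assume $(f_1)$, $(f_2)$, $(H1)$ and $(H2)$. There is $\delta_0>0$ such that
\eqref{P} has infinitely many solutions for every $\delta\in(0,\delta_0)$.

More precisely, given $\eps_0,\rho_0>0$, one can choose $\delta_0$ so that for
every $\delta\in(0,\delta_0)$ and every $k\ge1$ there are a solution $u_k$ and
points $Q_1,\dots,Q_k$ with
\[
|Q_i-Q_j|>\rho_0\quad(i\ne j),\qquad
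\big\|u_k-\max_i w(\cdot-Q_i)\big\|_\infty\le\eps_0 .
\]
\end{theorem}

This contains \cite[Theorem 1.1]{AW}, where $f$ is of class $C^{1+\sigma}$. We
use no growth or sign condition on $f$, and the Morse index of $w$ is
arbitrary. The second theorem of \cite{AW}, on systems, is not considered here.

\subsection{Sketch of the proof of Theorem \ref{main}}

Each bump is described by a center $Q_i$ and a small deformation $\psi_i$ in the
unstable directions of $w$. For a configuration $a=(Q_i,\psi_i)_{i=1}^k$, we add
to $J$ a finite-rank quadratic penalty which ties the $i$-th bump to
$(w+\psi_i)(\cdot-Q_i)$. The penalized energy is convex on an $L^\infty$
neighborhood of the sum of the bumps. We call its minimum there $\M(a)$, and we
maximize $\M$ over all configurations of $k$ bumps.

The key estimate is Lemma \ref{remove}. To compare $k$ bumps with $k-1$ bumps,
we take as competitor the pointwise maximum of the $(k-1)$-bump minimizer and
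the remaining bump. The energy saved is exactly the energy of their pointwise
minimum, which is positive. The resulting inequality has no error term depending
on $k$. It keeps the bumps from escaping to infinity, keeps them apart, and
shows that each of them is close to $w$. It follows that at a maximum of $\M$
the $L^\infty$ constraint is inactive and the penalty vanishes.

Several ingredients come from earlier work. The max-min scheme and the induction
through the inequality $\C_k>\C_{k-1}+I(w)$ for the max-min levels are due to
\cite{CPS}, and are also used in \cite{AW}. Competitors built from pointwise
maxima and minima, and the convexity of $J$ on small functions, belong to the
same variational approach \cite{CPS,CMP}. Localized unstable eigenfunctions
appear in the secondary reduction of \cite{AW}. Convexification by a quadratic
penalty is classical in optimization \cite{H}, and Step~3 of Section
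\ref{s:proof} is an envelope argument in the manner of Danskin \cite{D}. Our
contribution is to make the whole inner problem convex, on sets compatible with
taking pointwise maxima. Lemma \ref{remove} then replaces the two reductions and
the interaction estimates of \cite{AW}, and the nonlinear constraints of
\cite{CPS} are not needed.

\medskip

We write $\|\cdot\|$ for the norm of $L^2(\R^N)$, $H^1$ for $H^1(\R^N)$, and
$g_Q$ for $g(\cdot-Q)$. The letters $c,C$ denote positive constants independent
of $k$, of the configuration and of $\delta$.

\section{Infinitely many solutions and the proof of Theorem \ref{main}}

\subsection{A convex minimization problem}

Since $f(0)=f'(0)=0$, the maximum principle and elliptic estimates show that $w$
and $\nabla w$ decay exponentially. Our solutions will not exceed $\max w+1$, so
we may modify $f$ to be affine on $[\max w+1,\infty)$. Then $f'$ is bounded and
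uniformly continuous, and $J$ is $C^1$ on $H^1$ and $C^2$ along lines. Let
$L=-\Delta+1-f'(w)$, and let $\langle Lv,v\rangle$ be its quadratic form on
$H^1$.

\begin{lemma}\label{spec}
There are $\kappa\in(0,\frac14]$ and $Z_1,\dots,Z_n\in C_c^\infty(\R^N)$ such
that, with
\[
Pv=\Big(\int vZ_l\Big)_{l=1}^n\in\R^n,\qquad
E=\operatorname{Span}\{Z_1,\dots,Z_{n-N}\},
\]
the following hold:
\begin{itemize}
\item[(a)] $\langle Lv,v\rangle+|Pv|^2\ge4\kappa\|v\|^2$ for all $v\in H^1$;
\item[(b)] $\langle L\psi,\psi\rangle\le-2\kappa\|\psi\|^2$ for all $\psi\in E$;
\item[(c)] $(y,\psi)\mapsto P(y\cdot\nabla w-\psi)$ is an isomorphism from
$\R^N\times E$ onto $\R^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $f'(w)\to0$ at infinity, the essential spectrum of $L$ is $[1,\infty)$. So
the spectral subspace of $(-\infty,0]$ has an orthonormal basis of
eigenfunctions $Y_1,\dots,Y_n$, and the rest of the spectrum has a positive
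lower bound. By $(f_2)$ we may assume that the last $N$ of the $Y_l$ span
$\operatorname{Ker}L=\{y\cdot\nabla w:y\in\R^N\}$. Then (a)--(c) hold for
$Z_l=AY_l$ with $A$ large and $\kappa$ small. They persist, with a smaller
$\kappa$, under small $H^1$ perturbations of the $Z_l$, and $C_c^\infty$ is dense
in $H^1$.
\end{proof}

Decreasing $\kappa$, we may assume that
\[
\eta:=\sqrt{1-3\kappa}>\bar\eta .
\]
Fix a smooth $\theta:\R\to[0,\frac\pi2]$ with $\theta=0$ on $(-\infty,\frac14]$
and $\theta=\frac\pi2$ on $[\frac12,\infty)$. We choose three more constants, in
this order. First take $R$ so large that $B=B_R(0)$ contains the supports of the
$Z_l$ and
\begin{equation}\label{R}
|f'(s)|\le\kappa\quad\text{for }0\le s\le\sup_{|x|\ge R}w .
\end{equation}
Next take $\eps\in(0,1)$, with $2\eps\le\eps_0$, so small that
\begin{equation}\label{eps}
w\ge2\eps\ \text{ on }B,\qquad
|f'(s)-f'(t)|\le\kappa\ \text{ for }|s-t|\le3\eps .
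\end{equation}
Finally put $\hat w(x)=w(x)\cos\theta(|x|/\rho)$, and take $\rho\ge\rho_0$ so
large that
\begin{equation}\label{rho}
w\le\eps\ \text{ outside }B_{\rho/4}(0),\qquad
|\theta'|^2\le\kappa\rho^2,\qquad
|\Delta\hat w-\hat w+f(\hat w)|\le\tfrac12\eta^2\eps .
\end{equation}
In particular $B\subset B_{\rho/4}(0)$, $\hat w=w$ on $B$, and
$|w-\hat w|\le\eps$. From now on we assume $0\le\delta\|V\|_\infty\le\kappa$.

The configuration space is
\[
\Lambda_k=\big\{a=(Q_i,\psi_i)_{i=1}^k\in(\R^N\times E)^k:\
|Q_i-Q_j|\ge\rho\ \ (i\ne j),\ \ \|\psi_i\|_\infty\le\eps\big\},
\]
and $\Lambda_0$ consists of the empty configuration. For $a\in\Lambda_k$ let
\[
B_i=B_R(Q_i),\qquad v_i=(w+\psi_i)_{Q_i},\qquad W_a=\sum_i\hat w_{Q_i}.
\]
The terms of $W_a$ vanish outside the disjoint balls $B_{\rho/2}(Q_i)$. With
$P_Qu=P(u(\cdot+Q))$, define
\begin{gather*}
K_a=\{u\in H^1:|u-W_a|\le\eps\},\qquad
J_a(u)=J(u)+\frac12\sum_i|P_{Q_i}(u-v_i)|^2,\\
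\M(a)=\inf_{K_a}J_a .
\end{gather*}
Note that the $i$-th penalty term depends only on the values of $u$ in $B_i$. We
shall twice use the IMS localization formula: if $\sum_i\chi_i^2=1$, then
\begin{equation}\label{IMS}
\int|\nabla v|^2=\sum_i\int|\nabla(\chi_iv)|^2-\int v^2\sum_i|\nabla\chi_i|^2 .
\end{equation}

\begin{lemma}\label{convex}
If $u,z\in H^1$ satisfy $|u-W_a|\le2\eps$ and $|z-W_a|\le2\eps$, then
\begin{equation}\label{conv}
J_a(z)\ge J_a(u)+J_a'(u)(z-u)+\frac\kappa2\|z-u\|^2 .
\end{equation}
The functional $J_a$ has a unique minimizer $u_a$ on $K_a$, and
\begin{equation}\label{gap}
J_a(z)\ge\M(a)+\frac\kappa2\|z-u_a\|^2\quad\text{for all }z\in K_a .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_i=\cos\theta(|x-Q_i|/\rho)$ for $1\le i\le k$, and
$\chi_0=\prod_i\sin\theta(|x-Q_i|/\rho)$. Then $\sum\chi_i^2=1$ and
$\sum|\nabla\chi_i|^2\le\kappa$. Suppose $|u-W_a|\le2\eps$. For $i\ge1$ we have
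$|u-w_{Q_i}|\le3\eps$ where $\chi_i\ne0$, and we have $|u|\le3\eps$ where
$\chi_0\ne0$. By \eqref{IMS}, \eqref{eps} and Lemma \ref{spec}(a),
\begin{align*}
J_a''(u)[v,v]
&=\int\big(|\nabla v|^2+(1+\delta V-f'(u))v^2\big)+\sum_{i\ge1}|P_{Q_i}v|^2\\
&\ge\sum_{i\ge1}\Big(\int\big(|\nabla(\chi_iv)|^2
 +(1-f'(w_{Q_i}))(\chi_iv)^2\big)+|P_{Q_i}(\chi_iv)|^2\Big)\\
&\qquad+\|\chi_0v\|^2-3\kappa\|v\|^2\\
&\ge\kappa\|v\|^2 .
\end{align*}
Taylor's formula gives \eqref{conv}.

The set $K_a$ is closed and convex, and $J_a$ is continuous and convex on it. It
is also coercive there. Indeed, the functions in $K_a$ are uniformly bounded,
they satisfy $|u|\le\eps$ outside a fixed ball, and $|F(s)|\le\kappa s^2/2$ for
$|s|\le\eps$. So a minimizer $u_a$ exists. Since $J_a'(u_a)(z-u_a)\ge0$ for
$z\in K_a$, \eqref{conv} gives \eqref{gap}, and hence uniqueness.
\end{proof}

Let $G$ be the decaying fundamental solution of $-\Delta+\eta^2$. Recall that
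$G>0$, $\int G=\eta^{-2}$, and $G(x)\le Ce^{-\eta|x|}$ for $|x|\ge1$; see
\cite[Section 6.23]{LL}.

\begin{lemma}\label{point}
Let $\phi=u_a-W_a$ and $\Omega_a=\bigcup_iB_{\rho/2}(Q_i)$. Then $|\phi|\le G*h$,
where
\[
h=\big(\tfrac12\eta^2\eps+C\delta\big)\one_{\Omega_a}
+C\sum_i\big(|\phi|+\|u_a-v_i\|_{L^2(B_i)}\big)\one_{B_i}.
\]
\end{lemma}

\begin{proof}
We have $J_a'(u_a)=-\Delta\phi+q\phi-g$, where, with $Z=(Z_1,\dots,Z_n)$,
\begin{align*}
q&=1+\delta V-\int_0^1f'(W_a+s\phi)\,ds,\\
g&=\Delta W_a-W_a+f(W_a)-\delta VW_a-\sum_iP_{Q_i}(u_a-v_i)\cdot Z_{Q_i}.
\end{align*}
The function $q$ is bounded, and $q\ge1-3\kappa=\eta^2$ outside $\bigcup B_i$ by
\eqref{R} and \eqref{eps}. Together with \eqref{rho}, this gives
$|g|+(\eta^2-q)|\phi|\le h$ for a suitable $C$.

Let $b=G*h$, a nonnegative function in $H^1$, and let $\zeta=(|\phi|-b)_+$. The
function $\zeta\operatorname{sgn}\phi=(\phi-b)_+-(-\phi-b)_+$ lies in $H^1$, and
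$u_a-\zeta\operatorname{sgn}\phi\in K_a$. Hence
$J_a'(u_a)(\zeta\operatorname{sgn}\phi)\le0$, and so
\[
\int\big(\nabla|\phi|\cdot\nabla\zeta+\eta^2|\phi|\zeta\big)\le\int h\zeta
=\int\big(\nabla b\cdot\nabla\zeta+\eta^2b\zeta\big).
\]
Thus $\int(|\nabla\zeta|^2+\eta^2\zeta^2)\le0$, that is, $\zeta=0$.
\end{proof}

\subsection{Removing and adding a bump}

We now prove the key estimate. For $a\in\Lambda_k$ and $1\le i\le k$, set
\[
D_i(a)=\|u_a-v_i\|_{L^2(B_i)}^2+\|\psi_i\|^2
+\sum_{j\ne i}\|w_{Q_i}\|_{L^2(B_j)}^2 .
\]

\begin{lemma}\label{remove}
Let $a'\in\Lambda_{k-1}$ be obtained from $a$ by deleting $(Q_i,\psi_i)$. Then
\begin{equation}\label{key}
\M(a)+\frac\kappa2D_i(a)\le\M(a')+I(w)+2\delta\int|V|w_{Q_i}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z=\max\{u_{a'},v_i\}$ and $m=\min\{u_{a'},v_i\}$. We have
\[
|u_{a'}-W_{a'}|\le\eps,\qquad|v_i-\hat w_{Q_i}|\le\eps .
\]
The maximum of $W_{a'}$ and $\hat w_{Q_i}$ is $W_a$, and their minimum is $0$.
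Therefore $z\in K_a$ and $|m|\le\eps$. Moreover, by \eqref{eps},
\[
v_i\ge\eps\ge u_{a'}\ \text{ on }B_i,\qquad
u_{a'}\ge\eps\ge v_i=w_{Q_i}\ \text{ on }B_j\quad(j\ne i).
\]
So the $i$-th penalty term of $z$ vanishes, and the others equal those of
$u_{a'}$. Since $J(z)+J(m)=J(u_{a'})+J(v_i)$, we obtain
\begin{equation}\label{lattice}
J_a(z)=\M(a')+J(v_i)-J(m).
\end{equation}

We estimate the three energies in \eqref{lattice}. By \eqref{gap}, and since
$z=v_i$ on $B_i$,
\[
J_a(z)\ge\M(a)+\frac\kappa2\|u_a-v_i\|_{L^2(B_i)}^2 .
\]
Since $|m|\le\eps$, and $m=w_{Q_i}$ on $B_j$ for $j\ne i$,
\[
J(m)\ge\frac{1-2\kappa}2\|m\|^2\ge\frac\kappa2\sum_{j\ne i}\|w_{Q_i}\|_{L^2(B_j)}^2 .
\]
Finally, $I'(w)=0$ and $|v_i|\le2w_{Q_i}$. So Taylor's formula, \eqref{eps} and
Lemma \ref{spec}(b) give
\[
J(v_i)=I(w+\psi_i)+\frac\delta2\int Vv_i^2
\le I(w)-\frac\kappa2\|\psi_i\|^2+2\delta\int|V|w_{Q_i}^2 .
\]
Inserting these bounds in \eqref{lattice} proves \eqref{key}.
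\end{proof}

The next lemma is the only place where $(H2)$ is used.

\begin{lemma}\label{add}
Let $\delta>0$, $k\ge0$ and $a\in\Lambda_k$. If $|Q|$ is large enough, then
$\bar a=(a,(Q,0))$ belongs to $\Lambda_{k+1}$ and $\M(\bar a)>\M(a)+I(w)$.
\end{lemma}

\begin{proof}
Let $r=|Q|$ be large and $U=u_{\bar a}$. Constants $C_a$ may depend on $a$ but
not on $Q$. The shell $S=\{\frac r2-1\le|x-Q|\le\frac r2\}$ is at distance at
least $\frac r2-C_a$ from $\Omega_{\bar a}$. The function $h$ of Lemma
\ref{point} is bounded by $C$ and vanishes outside $\Omega_{\bar a}$. Hence
$|U|\le C_ae^{-\eta r/2}$ on $S$.

Let $\xi_1$ and $\xi_2$ be the sine and the cosine of
$\theta(|x-Q|-\frac r2+1)$. Then $\xi_1U\in K_a$ and $\xi_2U\in K_{(Q,0)}$. By
\eqref{IMS} and $|F(s)|\le Cs^2$,
\[
\M(\bar a)\ge J_a(\xi_1U)+J_{(Q,0)}(\xi_2U)-C\int_SU^2
\ge\M(a)+J_{(Q,0)}(\xi_2U)-C_ar^{N-1}e^{-\eta r}.
\]
When $\delta=0$, the function $w_Q\in K_{(Q,0)}$ is a critical point of
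$J_{(Q,0)}$ with energy $I(w)$. So \eqref{conv}, applied with $\delta=0$, gives
\[
J_{(Q,0)}(\xi_2U)-\frac\delta2\int V\xi_2^2U^2\ge I(w).
\]
On the support of $\xi_2$ we have $|x|\ge r/2$, so $V(x)\ge e^{-\bar\eta|x|}$
there by $(H2)$. Also $\xi_2U\ge\eps$ on $B_R(Q)$. Therefore
\[
\M(\bar a)-\M(a)-I(w)\ge c\,\delta e^{-\bar\eta r}-C_ar^{N-1}e^{-\eta r},
\]
which is positive for large $r$ because $\eta>\bar\eta$.
\end{proof}

\subsection{The maximization problem}

Let $\C_k=\sup_{\Lambda_k}\M$.

\begin{proposition}\label{max}
Let $\delta>0$. For every $k\ge1$ the supremum $\C_k$ is attained, and every
maximizer $a$ satisfies
\begin{equation}\label{small}
D_i(a)\le C\delta,\qquad i=1,\dots,k .
\end{equation}
\end{proposition}

\begin{proof}
The function $\M$ is upper semicontinuous on $\Lambda_k$, being the infimum of
the continuous functions $a\mapsto J_a(W_a+\phi)$ over all $\phi\in H^1$ with
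$|\phi|\le\eps$.

Clearly $\C_0$ is attained. Suppose that $\C_{k-1}$ is attained. Then
$\C_k>\C_{k-1}+I(w)$ by Lemma \ref{add}. On the other hand, by Lemma
\ref{remove},
\begin{equation}\label{upper}
\M(a)+\frac\kappa2D_i(a)\le\C_{k-1}+I(w)+2\delta\int|V|w_{Q_i}^2
\end{equation}
for all $a\in\Lambda_k$ and all $i$. The last integral is bounded, and by $(H1)$
it tends to $0$ as $|Q_i|\to\infty$. So $\C_k$ is finite and maximizing sequences
are bounded. As $\Lambda_k$ is closed, $\C_k$ is attained. At a maximizer
$\M(a)>\C_{k-1}+I(w)$, and \eqref{upper} gives \eqref{small}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}

Let $k\ge1$, let $a$ be a maximizer given by Proposition \ref{max}, and write
$u=u_a=W_a+\phi$. On $B_i$ we have $\phi=u-v_i+(\psi_i)_{Q_i}$, so \eqref{small}
gives
\begin{equation}\label{loc}
\|\phi\|_{L^2(B_i)}+\|u-v_i\|_{L^2(B_i)}+\|\psi_i\|\le C\sqrt\delta .
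\end{equation}
Each of Steps 1--3 imposes one smallness condition on $\delta$. These conditions
do not depend on $k$, and together with $\delta\|V\|_\infty\le\kappa$ they
determine $\delta_0$.

\medskip\noindent
\textbf{Step 1: $a$ is an interior point of $\Lambda_k$.}
Since $E$ is finite dimensional, \eqref{loc} gives $\|\psi_i\|_\infty<\eps$ for
small $\delta$. If $|Q_i-Q_j|=\rho$ for some $j\ne i$, then
\[
D_i(a)\ge|B|\min_{|x|\le\rho+R}w(x)^2>0,
\]
which contradicts \eqref{small} for small $\delta$.

\medskip\noindent
\textbf{Step 2: $J_a'(u)=0$.}
By Lemma \ref{point}, \eqref{loc} and $\int G=\eta^{-2}$,
\[
|\phi|\le\frac\eps2+C\sqrt\delta+C\,G*\big(|\phi|\one_{\bigcup B_i}\big).
\]
For $T>1$ let $G_T=G\one_{\{1/T<|x|<T\}}$, a bounded function. The number of the
$B_i$ that meet a given ball of radius $T$ is bounded independently of $k$. So,
by \eqref{loc} and $|\phi|\le\eps$, the last convolution is at most
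$\eps\|G-G_T\|_{L^1}+C_T\sqrt\delta$. Taking first $T$ large and then $\delta$
small, we get $\|\phi\|_\infty<\eps$. Hence $u+sv\in K_a$ for every
$v\in C_c^\infty$ and all small $|s|$, and so $J_a'(u)=0$.

\medskip\noindent
\textbf{Step 3: the penalty vanishes.}
Fix $i$ and $(y,\psi)\in\R^N\times E$. Let $a_s$ be obtained from $a$ by
replacing $(Q_i,\psi_i)$ with $(Q_i+sy,\psi_i+s\psi)$. For small $|s|$ we have
$a_s\in\Lambda_k$ by Step 1, and the minimizer $u^s=u_{a_s}$ satisfies
$|u^s-W_a|\le2\eps$. Put
\[
p(s,z)=P_{Q_i+sy}z-P(w+\psi_i+s\psi).
\]
Since $Z_l\in C_c^\infty$, the map $p$ is smooth in $s$. Near $s=0$, it and its
$s$-derivatives are $L^2$-continuous in $z$, and bounded when $\|z\|_\infty$ is
bounded. By maximality, $J_{a_s}(u^s)=\M(a_s)\le\M(a)=J_a(u)$. So \eqref{conv}
and Step 2 give
\begin{align*}
\frac\kappa2\|u^s-u\|^2&\le J_a(u^s)-J_{a_s}(u^s)
=\frac12|p(0,u^s)|^2-\frac12|p(s,u^s)|^2\\
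&=-s\,p(0,u^s)\cdot\partial_sp(0,u^s)+O(s^2).
\end{align*}
In particular $u^s\to u$ in $L^2$. Dividing by $|s|$ and letting $s\to0$ from
both sides, we find
\[
p(0,u)\cdot\partial_sp(0,u)=0 .
\]
Here $p(0,u)=P_{Q_i}(u-v_i)$ does not depend on $(y,\psi)$. Since
$u=w_{Q_i}+\phi$ on $B_i$,
\[
\partial_sp(0,u)=P(y\cdot\nabla w-\psi)
-\Big(\int_B\phi(x+Q_i)\,y\cdot\nabla Z_l(x)\,dx\Big)_{l=1}^n ,
\]
and the last term is at most $C\sqrt\delta\,|y|$ by \eqref{loc}. By Lemma
\ref{spec}(c), for small $\delta$ the vector $\partial_sp(0,u)$ ranges over all of
$\R^n$ as $(y,\psi)$ varies. Hence $P_{Q_i}(u-v_i)=0$ for every $i$, and
$J'(u)=J_a'(u)=0$.

\medskip\noindent
\textbf{Step 4: conclusion.}
Since $u\le\max w+1$, the function $u_k:=u$ solves the equation in \eqref{P} with
the original $f$. Testing with $\min\{u,0\}$ and using $(f_1)$ gives $u\ge0$.
Since $|f(u)|\le Cu$ and $u\ge\eps$ on each $B_i$, the strong maximum principle
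gives $u>0$.

By Step 1, $|Q_i-Q_j|>\rho\ge\rho_0$ for $i\ne j$. By \eqref{rho},
$|W_a-\max_iw_{Q_i}|\le\eps$, so $|u_k-\max_iw_{Q_i}|\le2\eps\le\eps_0$. Finally,
$\|u_k\|^2\ge k\eps^2|B|\to\infty$ as $k\to\infty$, so infinitely many of the
$u_k$ are distinct. \qed

\end{document}
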